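# A short proof of Gaussian free field fluctuations for the displacement in optimal matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goldman and Huesmann proved that, in dimensions two and three, the displacement in the quadratic random matching problem converges at all mesoscopic scales to the curl-free Gaussian free field. We give a short proof of the full theorem, including the moment bounds. It uses neither the variational regularity theory for optimal transport nor any estimate on matching costs. The main observation is that both Kantorovich potentials are almost subharmonic while their sum is almost zero. Each of them therefore almost has the mean value property.

## 1. Introduction

### The theorem

Let $d\in\{2,3\}$ and $R,L\ge1$ with $(RL)^d\in\mathbb N$. Take $(RL)^d$ independent uniform points $X_i$ on the torus $\mathbb R^d/L\mathbb Z^d$. We identify objects on the torus with their periodic lifts. Put $\mu^{R,L}=R^{-d}\sum_i\delta_{X_i}$. Let $\pi^{R,L}$ be the optimal coupling of $\mu^{R,L}$ and Lebesgue measure for the quadratic cost, and let $u^{R,L}$ be periodic with $\Delta u^{R,L}=R^{d/2}(\mu^{R,L}-1)$. The displacement is the vector measure
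$$Z^{R,L}(f)=R^{d/2}\int f(x)\cdot(y-x)\,d\pi^{R,L}.$$

Fix a radial $\eta\in C_c^\infty(B_1)$ with $\eta\ge0$ and $\int\eta=1$. For $f\in C_c^\infty(\mathbb R^d;\mathbb R^d)$ set
$$
\begin{aligned}
&Y^{R,L}=Z^{R,L}, &&\tilde f=f &&\text{if } d=3,\\
&Y^{R,L}=Z^{R,L}-\mu^{R,L}\textstyle\int\eta\nabla u^{R,L},\quad &&\tilde f=f-\eta\textstyle\int f\quad &&\text{if } d=2.
\end{aligned}
$$
The curl-free Gaussian free field $G$ (renormalized if $d=2$) is the random distribution with $G(f)\sim\mathcal N(0,\int\phi^2)$, where $\phi\in L^2(\mathbb R^d)$ solves $-\Delta\phi=\nabla\cdot\tilde f$. The space $W^{-\gamma,p}(B_\ell)$ is the dual of $C_c^\infty(B_\ell)$ equipped with the $W^{\gamma,p'}(\mathbb R^d)$ norm, where $1/p+1/p'=1$.

**Theorem** (Goldman–Huesmann [GH]). *Let $d\in\{2,3\}$, $2\le p<\infty$ and $\ell\geq1$. Let $R,L\to\infty$ in an arbitrary way.*

* **(A)** *If $\gamma>d(1-1/p)$, then $Y^{R,L}\to G$ in law in $W^{-\gamma,p}(B_\ell)$.*
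* **(B)** *If $\gamma>d/2-1$, then $Y^{R,L}*\eta_{1/R}\to G$ in law in $W^{-\gamma,p}(B_\ell)$, where $\eta_{1/R}=R^d\eta(R\,\cdot)$.*

*In both cases every moment of the $W^{-\gamma,p}(B_\ell)$ norm is bounded uniformly in $R$ and $L$.*

This is the final theorem of [GH], and it contains their Theorems 1.1 and 1.2. In [GH] the measure $Z^{R,L}$ is restricted to one period cell, which makes no difference once $L>2\ell+2$.

### Previous work

The theorem justifies the linearization proposed in [CLPS]. The difficulty is to control all moments of the local oscillation of the displacement, uniformly in the size of the torus. The proof in [GH] has three inputs:

1. the large-scale regularity theory of Goldman, Huesmann and Otto [GHO], a 78-page paper based on a variational harmonic approximation;
2. a Liouville argument that transfers this theory to the torus;
3. bounds and concentration inequalities for local matching costs [AST, GT].

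I know of no other proof. Koch and Otto [KO] gave a streamlined account of the harmonic approximation. Goldman, Koch and Trevisan [GKT] recently extended the regularity strategy to $p$-costs and simplified the tail bounds for local costs when $d\ge3$; they still use the variational harmonic approximation. The recent limit theorems for the matching cost [FM, F] use the estimates of [GH] as an input. The central limit theorem for potentials in [E] concerns a fixed domain, that is, the macroscopic scale.

### What is new

The proof below needs none of the three inputs. It replaces them by two elementary arguments.

* Lemma 3 shows that a flat potential is uniformly close to its own mollification. This gives large-scale regularity with some small exponent.
* Taylor's formula then doubles that exponent repeatedly (Proposition 6), and the same computation gives the linearization.

From optimal transport we use only Brenier's theorem on the torus. The other tools are textbook facts: Poisson's formula, the area formula, Bernstein's inequality, and the theorems of Lindeberg, Prokhorov and Rellich.

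Our intermediate linearization error is $r^{-1+\sigma}$ for every $\sigma>0$. This is slightly weaker than the auxiliary rates in [GH], which are $r^{-1}$ for $d=3$ and $r^{-1}\log r$ for $d=2$. The loss does not affect the theorem.

Several ideas are borrowed. Comparing with $\nabla u$ and bounding Sobolev norms through local averages is the plan of [GH]. Iterating down to a random radius comes from homogenization [AL, AS] and is also used in [GHO], as is the quadratic size of the error in weak norms. Step 2 of Lemma 3 is a variant of the Alexandrov–Bakelman–Pucci argument.

## 2. Setting and the linear problem

Until Section 6 we work at unit intensity on a torus of side $N\geq 1$. We write $\mu,\pi,Z,u$ for $\mu^{1,N},\pi^{1,N},Z^{1,N},u^{1,N}$.

### Notation

We put $f_r=r^{-d}f(\cdot/r)$ and $\|X\|_q=(\mathbb E|X|^q)^{1/q}$, where $q\in[1,\infty)$ is arbitrary. The pairing of a distribution $V$ with a test function is $V(f)$; for example, $\nabla u(\eta_r)=\int\eta_r\nabla u$.

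Constants in $\lesssim$ may depend on $q$, but never on $N$ or on the scales. All estimates involving a test function are uniform over bounded families in $C_c^\infty$, meaning families with a common compact support and uniform bounds on each derivative. For random variables indexed by $r\ge1$ we write
$$X\prec r^a\quad\text{if}\quad \|X\|_q\le C_{q,\sigma}\,r^{a+\sigma}\ \text{ for all } q<\infty,\ \sigma>0 .$$
By Hölder's inequality such bounds can be multiplied.

### Potentials

Brenier's theorem on the torus [CE, M] gives continuous periodic functions $\psi,\bar\psi$ with two properties. First, $\frac12|x|^2+\psi(x)$ and $\frac12|y|^2+\bar\psi(y)$ are Legendre conjugate convex functions. Second, $\pi$ is concentrated on $\Gamma=\{c=0\}$, where
$$c(x,y)=\psi(x)+\bar\psi(y)+\tfrac12|x-y|^2\ge0 .$$

It follows that $c$ is convex in each variable and that $\psi+\bar\psi\ge0$. Every $x$, and every $y$, belongs to some pair $(x,y)\in\Gamma$. For such a pair, $y-x=\nabla\psi(x)$ and $y-x=-\nabla\bar\psi(y)$ whenever the respective derivative exists.

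The potentials are unique up to an additive constant. Hence the joint law of $(\mu,Z,\Gamma,\nabla\psi,\nabla u)$ is translation invariant.

By a *plan* we mean any coupling of a locally finite measure $\mu$ with Lebesgue measure that has potentials as above, not necessarily periodic. Two operations preserve plans.

* *Tilting* subtracts from $\psi$ an affine function of slope $b$. It replaces $y$ by $y-b$ and leaves both marginals unchanged.
* *Rescaling* replaces $\psi$ by $r^{-2}\psi(r\,\cdot)$ and $\mu$ by the measure $f\mapsto\mu(f_r)$.

### Linear estimates

**Lemma 1.** *For $r\ge1$ and $f\in C_c^\infty$ we have $\|(\mu-1)(f_r)\|_q\lesssim r^{-d/2}$. If $d=3$ or $\int f=0$, then also*
$$\|\nabla u(f_r)\|_q\lesssim r^{1-d/2},$$
*and $r^{d/2-1}\nabla u(f_r)\to\mathcal N(0,\int\phi^2)$ in law as $r,N/r\to\infty$. Here $\phi\in L^2(\mathbb R^d)$ solves $-\Delta\phi=\nabla\cdot f$.*

*Proof.* Let $L=N/r$. Expanding in Fourier series, both $r^{d/2}(\mu-1)(f_r)$ and $r^{d/2-1}\nabla u(f_r)$ have the form
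$$S=r^{-d/2}\sum_{i}F(X_i/r),\qquad F(x)=L^{-d}\sum_{0\ne k\in\frac{2\pi}{L}\mathbb Z^d}m(k)e^{ik\cdot x},$$
with $m=\hat f$ and $m=ik\cdot\hat f/|k|^2=\hat\phi$ respectively.

In both cases $|m(k)|\lesssim|k|^{2-d}(1+|k|)^{-4}$. This majorant is radially decreasing and lies in $L^1\cap L^2$. Comparing sums with integrals, we find that $\sup|F|$ and $\operatorname{Var}S=L^{-d}\sum_{k\neq0}|m(k)|^2$ are bounded uniformly in $L>0$. Moreover $\operatorname{Var}S\to(2\pi)^{-d}\int|m|^2$ as $L\to\infty$.

The summands of $S$ are independent, centered and $O(r^{-d/2})$. Bernstein's inequality gives the moment bounds, and Lindeberg's theorem gives the limit. ∎

In particular, $M_r:=1+r^{-d}\mu(B_r)$ satisfies $\|M_r\|_q\lesssim1$ for $r\ge1$.

**Lemma 2.** *Let $a\ge0$. Let $V$ be a stationary random distribution with $\|V(g_s)\|_q\lesssim s^a$ for all $s\ge1$ and all test functions with $\int g=0$. Then, for every test function $f$, $1\le r\le R$ and $|x|\lesssim R$,*
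$$\Big\|V(f_r(\cdot-x))-V(\eta_R)\cdot{\textstyle\int} f\Big\|_q\lesssim R^a\log(2R/r).$$

*Proof.* Pass from $f_r(\cdot-x)$ to $\eta_r(\cdot-x)\int f$. Then double the radius until it lies in $(R/2,R]$, and finally pass to $\eta_R\int f$. There are $O(\log(2R/r))$ increments. Each is a translate of some $g_s$ with $1\le s\le R$, where $g$ has integral zero and lies in a bounded family. ∎

## 3. The mean value property

Let $[f]$ denote the $\frac12$-Hölder seminorm, and put $\kappa=1/(2d+2)$.

**Lemma 3.** *Let $0\le\varepsilon\le\frac1{16}$ and $0<\delta\le1$. Consider a plan such that $|\psi|\le\varepsilon$ on $B_6$, and $|(\mu-1)(f)|\le\delta[f]$ for all $f$ supported in $B_6$. Then*
$$|\psi-\psi*\eta|\lesssim\varepsilon^{3/2}+\delta^\kappa\quad\text{on }B_1 .$$

*Proof.* **Step 1: displacements are small.** Let $(x,y)\in\Gamma$ with $y\in B_5$. Then $x$ minimizes the convex function $z\mapsto\psi(z)+\frac12|z-y|^2$, and the minimum is $-\bar\psi(y)$. This function is at most $\varepsilon$ at $z=y$, and it exceeds $\varepsilon$ when $2\sqrt\varepsilon<|z-y|\le1$. By convexity $|x-y|\le2\sqrt\varepsilon$, and hence $|\bar\psi(y)|\le\varepsilon$.

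We can now repeat the argument with the two potentials exchanged. We obtain
$$|x-y|\le2\sqrt\varepsilon\quad\text{for all }(x,y)\in\Gamma\text{ with }x\in B_4\text{ or }y\in B_4. \tag{1}$$
So on $B_4$ both $\psi$ and $\bar\psi$ are $1$-Lipschitz and bounded by $\varepsilon$.

**Step 2: both potentials are almost subharmonic.** We claim that
$$\psi\le\psi*\eta+C\delta^\kappa\quad\text{and}\quad\bar\psi\le\bar\psi*\eta+C\delta^\kappa\quad\text{on }B_1. \tag{2}$$

Let $B=B_s(z)$ with $z\in B_1$ and $0<s\le1$, and put $\tau=\delta^\kappa$. Let $H$ be the harmonic extension of $\psi|_{\partial B}$ plus $\frac\tau2(s^2-|\cdot-z|^2)$, so that $\Delta H=-d\tau$. Define
$$f=(\psi-H)_+\mathbf 1_B,\qquad g(y)=\max_{x\in\bar B}\big(f(x)-c(x,y)\big)_+ .$$

The maximum principle gives $f\le2\varepsilon$. By Poisson's formula, the harmonic extension of Lipschitz data on a sphere is $\frac12$-Hölder up to the boundary. Thus $[f]\lesssim1$, uniformly in $s\le1$.

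For $x\in\bar B$, the convex function $c(x,\cdot)$ is at most $2\varepsilon$ at $x$ and at least $\frac12-2\varepsilon>2\varepsilon$ on $\partial B_1(x)$. Hence $g$ vanishes outside $B_3$. On $B_4$ it is a maximum of uniformly Lipschitz functions, so $[g]\lesssim1$.

On $\Gamma$ we have $f(x)\le g(y)$. Integrating against $\pi$ and using the hypothesis on $\mu$ gives
$$\int f\le\int g+C\delta. \tag{3}$$

Now suppose $g(y)>t>0$. The maximum defining $g(y)$ is attained at some $x\in B$ with $f(x)>t$. Near this point,
$$f-c(\cdot,y)=-H-\tfrac12|\cdot-y|^2-\bar\psi(y).$$
Therefore $y=x+\nabla H(x)$ and $I+\nabla^2H(x)\ge0$. This matrix has trace $d(1-\tau)$. By the arithmetic–geometric mean inequality, its determinant is at most $(1-\tau)^d\le1-\tau$. The area formula for the map $\mathrm{id}+\nabla H$ gives
$$|\{g>t\}|\le(1-\tau)\,|\{f>t\}| .$$

Integrating in $t$ and using (3), we get $\tau\int f\lesssim\delta=\tau^{2d+2}$. Since $f\geq0$ and $[f]\lesssim1$, we also have $f(z)^{2d+1}\lesssim\int f$. Hence $f(z)\lesssim\tau$, and
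$$\psi(z)\le H(z)+f(z)\le\frac1{|\partial B_s|}\int_{\partial B_s(z)}\psi+C\tau .$$
Since $\eta$ is a radial probability density, averaging over $s$ gives the first half of (2).

For the second half, exchange the roles of $x$ and $y$. The only change is that in (3) the hypothesis on $\mu$ is applied to $g$ instead of $f$.

**Step 3: the sum of the potentials is small on average.** Let $z\in B_1$ and $\zeta=\eta(\cdot-z)$. We have $[\zeta\psi]\lesssim1$, and $\bar\psi(y)\le-\psi(x)$ on $\Gamma$. Therefore
$$
\begin{aligned}
(\psi+\bar\psi)*\eta(z)&\le\int\big(\zeta(x)\psi(x)+\zeta(y)\bar\psi(y)\big)\,d\pi+C\delta\\
&\le\int\big(\zeta(x)-\zeta(y)\big)\psi(x)\,d\pi+C\delta\ \le\ C(\varepsilon^{3/2}+\delta).
\end{aligned}
$$
The last step uses (1), which also shows that only pairs in $B_3\times B_3$ contribute. Their mass is at most $|B_3|$.

Combining this with $\psi+\bar\psi\ge0$ and (2), we find on $B_1$
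$$\psi\ge-\bar\psi\ge-\bar\psi*\eta-C\delta^\kappa\ge\psi*\eta-C(\varepsilon^{3/2}+\delta^\kappa).$$
The matching upper bound is in (2). ∎

## 4. Regularity with a small exponent

We return to the random periodic plan. Let
$$E(r)=\min_{A\text{ affine}}\ \sup_{B_r}|\psi-A|,\qquad\theta=\kappa/5 .$$

**Proposition 4.** *For all $r\ge1$ we have $\|E(r)\|_q\lesssim r^{2-\theta}$.*

*Proof.* Let $\delta(r)$ be the supremum of $|(\mu-1)(f_r)|$ over all $f$ supported in $B_6$ with $[f]\le1$. For such $f$ we have $|f_r-f_r*\eta_{\sqrt r}|\le r^{-d-1/4}$. Thus
$$\delta(r)\lesssim r^{-1/4}M_{7r}+r^{-d}\int_{B_{6r}}|(\mu-1)*\eta_{\sqrt r}| .$$
Lemma 1 and stationarity give $\|\delta(r)\|_q\lesssim r^{-1/4}$.

Put $e(r)=r^{-2}E(6r)$, and suppose that $e(r)\le\frac1{16}$ and $\delta(r)\le1$. After tilting and rescaling, Lemma 3 applies with $\varepsilon=e(r)$. Moreover $|\nabla^2(\psi*\eta)|\lesssim\varepsilon$ on $B_1$. Approximating $\psi$ by the tangent plane of $\psi*\eta$ at the origin, we obtain for every $0<\lambda\le\frac16$
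$$e(\lambda r)\le C_0\big(e(r)+\lambda^{-2}e(r)^{3/2}+\lambda^{-2}\delta(r)^\kappa\big), \tag{4}$$
where $C_0$ does not depend on $\lambda$.

Fix $\lambda\le\frac16$ with $3C_0\le\lambda^{-\theta}$. Let $\mathcal S=\{\lambda^{-k}:k=0,1,2,\dots\}$, and define
$$K=1+\lambda^{-2}\sum_{r\in\mathcal S}r^\theta\delta(r)^\kappa,\qquad r_*=(\lambda^{-4}K)^{1/\theta}.$$
Since $\theta<\kappa/4$, all moments of $K$ and $r_*$ are bounded uniformly in $N$.

We claim that $e(r)\le Kr^{-\theta}$ for all $r\in\mathcal S$ with $r\ge r_*$. This holds for all sufficiently large $r$, because $\psi$ is bounded and so $e(r)=O(r^{-2})$. Suppose it holds at some $r\in\mathcal S$ with $r\ge r_*$. Then $e(r)$ and $\lambda^{-2}\delta(r)^\kappa$ are both at most $Kr^{-\theta}\le\lambda^4$. So (4) applies and gives
$$e(\lambda r)\le3C_0Kr^{-\theta}\le K(\lambda r)^{-\theta}.$$
The claim follows by downward induction.

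Given $r\ge1$, apply the claim at the smallest element of $\mathcal S$ above $rr_*$. This gives $E(r)\lesssim K(rr_*)^{2-\theta}$, which proves the proposition. ∎

## 5. Linearization

Let $\mathcal D_r$ be the closed convex hull of $\{y-x:(x,y)\in\Gamma,\ |x|\le2r\}$, and let $D_r$ be its diameter. Note that $\nabla\psi(\eta_s)\in\mathcal D_r$ for $s\le r$.

**Lemma 5.** *Let $b\in\mathcal D_r$. For a smooth vector field $f$ and a smooth function $\Phi$, both supported in $B_r$,*
$$|Z(f)-\nabla\psi(f)-b\cdot(\mu-1)(f)|\lesssim r^dM_rD_r^2\sup|\nabla f|, \tag{5}$$
$$\Big|\int(\psi-u)\Delta\Phi\Big|\lesssim r^dM_rD_r^2\sup|\nabla^2\Phi|. \tag{6}$$

*Proof.* By tilting we may assume $b=0$. Then $|y-x|\le D_r$ for all $(x,y)\in\Gamma$ with $|x|\le2r$, and $\psi$ is $D_r$-Lipschitz on $B_{2r}$. The left side of (6) equals $|(\mu-1)(\Phi)+\nabla\psi(\nabla\Phi)|$.

If $D_r\ge r/2$, both claims follow by bounding each term separately. Indeed $\sup|f|\lesssim r\sup|\nabla f|$, and likewise for $\Phi$ and $\nabla\Phi$.

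Suppose $D_r<r/2$, and let $(x,y)\in\Gamma$ with $y\in B_r$. The convex function $\psi+\frac12|\cdot-y|^2$ is larger on $\partial B_r(y)$ than at $y$, so its minimizer $x$ lies in $B_{2r}$. Therefore $|x-y|\le D_r$, and
$$0\le\psi(y)+\bar\psi(y)\le\psi(y)-\psi(x)\le D_r^2 .$$

In particular, all pairs of $\Gamma$ with $x\in B_r$ or $y\in B_r$ satisfy $|x-y|\le D_r$. Their total mass is $\lesssim r^dM_r$. Write $\approx$ for equality up to the error allowed in (5) or (6). Then
$$Z(f)\approx\int f(y)\cdot(y-x)\,d\pi=\int\bar\psi\,\nabla\cdot f\approx-\int\psi\,\nabla\cdot f=\nabla\psi(f),$$
which is (5). By Taylor's formula and (5),
$$(\mu-1)(\Phi)=\int\big(\Phi(x)-\Phi(y)\big)\,d\pi\approx-Z(\nabla\Phi)\approx-\nabla\psi(\nabla\Phi),$$
which is (6). ∎

**Proposition 6.** *For every test function $f$ and $r\ge1$,*
$$Z(f_r)-\nabla u(f_r)-\nabla u(\eta_r)\cdot(\mu-1)(f_r)\prec r^{-1}. \tag{7}$$
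*Moreover, the total variation on $B_2$ satisfies*
$$\big\|\,|Z-\nabla u(\eta)\,\mu|(B_2)\,\big\|_q\lesssim1. \tag{8}$$

*Proof.* For $0\le a<1$, consider the statement
$$(P_a):\qquad\nabla\psi(f_r)\prec r^a\quad\text{for all test functions with }{\textstyle\int}f=0 .$$
For such $f$, integration by parts gives $|\nabla\psi(f_r)|\lesssim E(Cr)/r$. So $(P_{1-\theta})$ holds by Proposition 4.

**Step 1: $(P_a)$ implies $D_r\prec r^a$.** The subgradients of a convex function on $\bar B_2$ are bounded by its oscillation on $B_3$. After tilting, this gives $D_1\lesssim1+E(3)$, so $\|D_1\|_q\lesssim1$.

Let $D_1(z)$ be the same quantity centered at $z$. Cover $\bar B_{2r}$ by $O(r^d)$ balls $B_2(z)$ with $|z|\le 2r$. Then
$$D_r\le2\max_z\big(D_1(z)+|\nabla\psi*\eta(z)-\nabla\psi(\eta_r)|\big).$$
Each term is $\prec r^a$, by stationarity and Lemma 2. Taking the maximum costs a factor $O(r^{d/q})$ in $L^q$. Since $q$ can be taken arbitrarily large, $D_r\prec r^a$.

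**Step 2: $(P_a)$ implies**
$$(\nabla\psi-\nabla u)(f_r)\prec r^{2a-1}\qquad\text{if }{\textstyle\int}f=0\ \text{ or }\ a<\tfrac12. \tag{9}$$

Put $n=1$ if $\int f=0$, and $n=0$ otherwise. Let $\Phi$ be the Newtonian potential with $-\Delta\Phi=\nabla\cdot f_r$ in $\mathbb R^d$. Expanding the Newtonian kernel gives
$$|\nabla^j\Phi(x)|\lesssim r^n(r+|x|)^{1-d-j-n},\qquad j=0,1,2.$$
With a dyadic partition of unity, write $\Phi=\sum_s\Phi^s$ over $s=r,2r,4r,\dots$, where $\Phi^s$ is supported in $B_s$ and $|\nabla^2\Phi^s|\lesssim(r/s)^ns^{-d-1}$. By (6),
$$|(\nabla\psi-\nabla u)(f_r)|=\Big|\sum_s\int(\psi-u)\Delta\Phi^s\Big|\lesssim\sum_s\Big(\frac rs\Big)^n\frac{M_sD_s^2}{s}.$$
The sum and the integral may be exchanged because $\psi-u$ is periodic and locally integrable. By Step 1, $M_sD_s^2/s\prec s^{2a-1}$. Since $2a-1<n$, summing the geometric series proves (9).

**Step 3: conclusion.** By (9) and Lemma 1, $(P_a)$ implies $(P_{\max(2a-1,0)})$. Each application doubles $1-a$ until $a$ reaches $0$, so $(P_0)$ follows after finitely many steps. Steps 1 and 2 now give
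$$D_r\prec1,\qquad(\nabla\psi-\nabla u)(f_r)\prec r^{-1}\quad\text{for every test function }f. \tag{10}$$

Apply (5) to $f_r$ on a ball $B_{Cr}$ containing its support, with $b=\nabla\psi(\eta_r)$. Replacing $\nabla\psi$ by $\nabla u$ with the help of (10) and Lemma 1 gives (7).

Finally, $|Z-\nabla\psi(\eta)\mu|(B_2)\le D_1\,\mu(B_2)$. Together with (10) at $r=1$, this gives (8). ∎

## 6. Proof of the theorem

Take $N=RL$. Let $h=0$ if $d=3$, and $h=\nabla u(\eta_R)$ if $d=2$. Put $Y=Z-h\mu$ and $V=Y^{R,L}$. Dilating the points by $R$ gives
$$V(f)=R^{d/2-1}\,Y(f_R).$$

Let $1\le r\le R$, $|x|\lesssim R$ and $g=f_r(\cdot-x)$. By (7) and stationarity,
$$Y(g)-(\nabla u-h)(g)-\big(\nabla u*\eta_r(x)-h\big)\cdot(\mu-1)(g)\prec r^{-1}. \tag{11}$$
Both $(\nabla u-h)(g)$ and $\nabla u*\eta_r(x)-h$ have $L^q$ norm $\lesssim r^{1-d/2}\log(2R/r)$. This follows from Lemma 1 if $d=3$, and from Lemmas 1 and 2 if $d=2$. Hence (11) and (8) give
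$$\|Y(g)\|_q\lesssim r^{1-d/2}\log(2R/r),\qquad\big\|\,|Y|(B_2(x))\,\big\|_q\lesssim\log(2R). \tag{12}$$

### Convergence for a fixed test function

Take $r=R$ and $x=0$ in (11). Then $(\nabla u-h)(f_R)=\nabla u(\tilde f_R)$. The product term vanishes if $d=2$ and is $\prec R^{-2}$ if $d=3$. Thus
$$V(f)-R^{d/2-1}\nabla u(\tilde f_R)\prec R^{d/2-2}.$$
The exponent is negative because $d\le3$. By Lemma 1, $V(f)\to G(f)$ in law.

The functions $R(f*\eta_{1/R}-f)$ form a bounded family. So (12) gives $\|(V*\eta_{1/R}-V)(f)\|_q\lesssim1/R$, and $(V*\eta_{1/R})(f)$ has the same limit.

### Moment bounds

Constants may now depend on $\ell$, $p$ and $\gamma$. Choose an even $\rho\in C_c^\infty(B_1)$ with integral $1$ and vanishing moments of orders $1,\dots,\lceil\gamma\rceil$. For every distribution $U$,
$$\|U\|_{W^{-\gamma,p}(B_\ell)}\lesssim\sum_{t=1,\frac12,\frac14,\dots}t^\gamma\,\|U*\rho_t\|_{L^p(B_{\ell+1})}. \tag{13}$$
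To see this, use a standard factorization (compare [CZ]) to write $f\in C_c^\infty(B_\ell)$ as
$$f=f*\rho*\rho+\sum_{t=\frac12,\frac14,\dots}f*(\rho_t-\rho_{2t})*(\rho_t+\rho_{2t}).$$
Taylor's formula gives $\|f*(\rho_t-\rho_{2t})\|_{L^{p'}}\lesssim t^\gamma\|f\|_{W^{\gamma,p'}}$. Moving the last convolution in each term onto $U$ and applying Hölder's inequality proves (13).

In both (A) and (B) we can fix $\beta$ with $d/2-1<\beta<\gamma$. Put $J(x)=R^d|V|(B_{2/R}(x))$. Rescaling (12) gives, for $x\in B_{\ell+2}$,
$$\|V*\rho_t(x)\|_q\lesssim t^{-\beta}\quad(1/R\le t\le1),\qquad\|J(x)\|_q\lesssim R^\beta. \tag{14}$$
We may assume $q\ge p$. By Minkowski's inequality, the same moment bounds then hold for the $L^p(B_{\ell+2})$ norms of $V*\rho_t$ and $J$.

We apply (13) with $U=V$ in case (A) and $U=V*\eta_{1/R}$ in case (B). In both cases, (14) shows that the terms with $t\ge1/R$ contribute $\lesssim\sum_t t^{\gamma-\beta}\lesssim1$ in $L^q$. It remains to treat $t<1/R$.

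*Case (A).* Young's inequality gives
$$\|V*\rho_t\|_{L^p(B_{1/R}(x))}\le\|\rho_t\|_{L^p}\,|V|(B_{2/R}(x))\lesssim t^{-d/p'}R^{-d}J(x).$$
Taking $p$-th powers and integrating in $x$ yields
$$\|V*\rho_t\|_{L^p(B_{\ell+1})}\lesssim(Rt)^{-d/p'}\|J\|_{L^p(B_{\ell+2})}.$$
Since $\gamma>d/p'$, these terms contribute $\lesssim\sum_{t<1/R}t^\gamma(Rt)^{-d/p'}R^\beta\lesssim R^{\beta-\gamma}\le1$.

*Case (B).* The kernel $\eta_{1/R}*\rho_t$ is $O(R^d)$ and is supported in $B_{2/R}$. So $|U*\rho_t|\lesssim J$, and these terms contribute $\lesssim\sum_{t<1/R}t^\gamma R^\beta\lesssim1$.

This proves the bounds on all moments.

### Convergence in law

The conditions on $\gamma$ are open, so the moment bounds also hold for some $\gamma'<\gamma$. By Rellich's theorem and duality, the embedding $W^{-\gamma',p}(B_\ell)\subset W^{-\gamma,p}(B_\ell)$ is compact. The laws are therefore tight in the separable space $W^{-\gamma,p}(B_\ell)$.

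A law on this space is determined by the laws of its evaluations at $f\in C_c^\infty(B_\ell;\mathbb R^d)$. We have shown that these evaluations converge in law to $G(f)$. Prokhorov's theorem completes the proof of (A) and (B). ∎
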